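\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dg}{diag}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ww}{\mathfrak w}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\mathrm d}
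\newcommand{\rsc}{\rho_{\mathrm{sc}}}
\newcommand{\weq}{w^{\mathrm{eq}}}

\title[Typicality for random block matrices]{Normal and Dynamical Typicality for General Random Block Matrices, from Weak Coupling to the Recurrence Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the evolution generated by an $N\times N$ random matrix with any fixed number of blocks, whose dimensions and variances may depend on $N$. For doubly stochastic variances, the transition probabilities between the blocks follow a time-changed Markov chain up to an error $t/d$, and normal typicality holds up to an error $\tau/d$. Here $d$ is the smallest block dimension and $\tau$ is the relaxation time of the chain. For smooth complex entries of comparable size, the approximation holds simultaneously for all $t=\ee^{o(N)}$, which is optimal. Without constant row sums, normal typicality fails. For general variances at weak coupling we derive an energy dependent master equation. It covers the models of Erd\H os, Henheik and Vogel as long as the smallest block has dimension $N^\delta$.
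\end{abstract}

\maketitle

{\footnotesize\noindent Keywords: equilibration, normal typicality, dynamical typicality, local law, Heisenberg time, master equation\\ MSC Classes: 60B20, 82C10}

\section{Introduction}

Let $H$ be a Hamiltonian on $\C^N=\cH_1\oplus\dots\oplus\cH_K$. The summands are the \emph{macro spaces} of von Neumann \cite{vN}, with dimensions $d_\mu$ and orthogonal projections $P_\mu$. A unit vector $\psi\in\cH_\mu$ evolves into $\psi_t=\ee^{-\ii tH}\psi$ and is then found in $\cH_\nu$ with probability $\|P_\nu\psi_t\|^2$. Averaging first over $\psi$ and then over time gives
\[
w_{\mu\nu}(t)=\frac1{d_\mu}\tr\big(P_\mu\ee^{\ii tH}P_\nu\ee^{-\ii tH}\big),\qquad
\cM_{\mu\nu}=\frac1{d_\mu}\sum_e\tr(\Pi_eP_\mu\Pi_eP_\nu),
\]
where the $\Pi_e$ are the eigenprojections of $H$. One speaks of \emph{normal typicality} if the long time value is close to $\weq_{\mu\nu}:=d_\nu/N$. One speaks of \emph{dynamical typicality} if the whole curve is close to a deterministic one \cite{GLMTZ,TTV}.

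Erd\H os, Henheik and Vogel \cite{EHV} established both properties for two random matrix models, with $K=2$ and $K=3$. A single parameter $\lambda$ fixes both the ratios $d_\mu/d_{\mu+1}$ and the coupling between the blocks, and the variances are tuned to be doubly stochastic. They found that equilibrium is approached like $(\lambda t)^{-3}$. Their errors are $C(\lambda,t)/N$ for $w$ and $C(\lambda)/\sqrt N$ for $\cM$, with unspecified constants, so that $N\to\infty$ has to be taken first. The bound on $\cM$ also assumes eigenstate thermalization (ETH) at the spectral edge, which had not been proved. In a macroscopic system, however, the $d_\mu$ are different powers of $N$. One would also like to know that the system stays in equilibrium once it has arrived there.

We allow any $K$, any dimensions with $d:=\min_\mu d_\mu\ge N^\delta$, and couplings that depend on $N$. Our first two results concern arbitrary doubly stochastic block variances. Theorem~\ref{thm:normal} proves normal typicality unconditionally, with error $\tau/d$. Theorem~\ref{thm:dyn} identifies $w(t)$ with error $(1+|t|)/d$, uniformly in the couplings, and hence up to the Heisenberg time $t\sim d$ of the smallest block.

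Local laws give no information beyond that time. Our third result, Theorem~\ref{thm:all}, nevertheless extends the approximation to all $t=\ee^{o(N)}$ for smooth complex entries of comparable size. Recurrence rules out a longer range.

Finally we remove the tuning. In \cite{EHV} the conclusions were expected to remain very similar without it. This is not the case: constant row sums are necessary for normal typicality (Proposition~\ref{prop:nec}), and the $t^{-3}$ law is a borderline phenomenon. Theorem~\ref{thm:pauli} gives the general behavior at weak coupling. It applies even if the equilibration time is much longer than the Heisenberg time of the smallest block.

\medskip

The proofs follow resolvents along characteristics \cite{Pastur,vSW}. The use of this method for products of resolvents, including the transport of observables and the gain for traceless ones, comes from the zigzag literature and from work on band matrices; see \cite{ER24,YY,ER25}. We run the characteristics along $u\mapsto\sqrt uH$, so no Gaussian component has to be added and removed. We also carry out the energy integrals before estimating the fluctuation. Theorem~\ref{thm:all} needs a different argument. We condition on the subspaces spanned by groups of consecutive eigenvectors, and show that the remaining randomness has density at most $\ee^{N^{1-c}}$ relative to the GUE. Large deviation bounds for the GUE then apply. The picture of randomly mixed neighboring eigenvectors goes back to Deutsch \cite{Deutsch}.

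\medskip

We comment on related work. The time evolution for Wigner matrices below the Heisenberg time was treated in \cite{CES}. The Bessel weights in Theorem~\ref{thm:dyn} appear in the work of Erd\H os and Knowles \cite{EK} on band matrices, for times up to the cube root of the number of entries per row. ETH is now known throughout the spectrum of mean-field matrices \cite{EHR}. For a fixed, strictly positive variance profile this also yields the rate $1/N$ in Theorem~\ref{thm:normal}, but it does not address degenerating couplings. Two-resolvent estimates at $N$-dependent coupling are known for blocks of equal size on a lattice \cite{SYY,TYY,FYY} and for $H_0+\lambda W$ with a Wigner matrix $W$ \cite{CEH}. Lebowitz, Lytova and Pastur \cite{LP,LLP} derived master equations for a random matrix model of relaxation, taking the weak coupling limit after $N\to\infty$; see also \cite{VM}.

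\medskip

Section~\ref{sec:main} contains the results. They are proved in Sections~\ref{sec:bal}--\ref{sec:weak}, with two technical lemmas deferred to Appendix~\ref{app}.

\subsection*{Notations}
We write $\|\cdot\|$, $\|\cdot\|_2$, $\|\cdot\|_1$ and $\|\cdot\|_{\max}$ for the operator, Hilbert--Schmidt, trace and largest entry norms. Traces are not normalized. The semicircle density on $[-2,2]$ is $\rsc$, and $m$ is its Stieltjes transform. Constants, including those in $\lesssim$ and $\asymp$, depend only on the constants in the assumptions.

An event has \emph{very high probability} if its complement has probability $O(N^{-D})$ for every $D$. We write $X\prec Y$ or $X=O_\prec(Y)$ if $|X|\le N^\xi Y$ with very high probability for every $\xi>0$, uniformly in all deterministic parameters. As usual, such bounds may be integrated over a parameter when the quantities involved are polynomially bounded.

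\section{Main Results}\label{sec:main}

\begin{assumption}[Block matrix model]\label{ass}
The numbers $K\ge2$ and $\delta>0$ are fixed, the $\cH_\mu$ are coordinate subspaces, and $d\ge N^\delta$. The matrix $H=(h_{ab})$ is real symmetric or complex Hermitian, with independent centered entries for $a\le b$. For $a$ in block $\mu$ and $b$ in block $\nu$,
\[
S_{ab}:=\E|h_{ab}|^2=s_{\mu\nu},\qquad \E|h_{ab}|^p\le C_pS_{ab}^{p/2}\quad(p\in\mathbb N).
\]
The $K\times K$ matrix $Q_{\mu\nu}:=s_{\mu\nu}d_\nu$ has bounded entries.
\end{assumption}

The $s_{\mu\nu}$ may vanish or depend on $N$. The standard norm bound, applied to each block, gives $\|H\|\le C_0$ with very high probability, for some constant $C_0\ge2$.

\subsection{Balanced variances}
We call $H$ \emph{balanced} if $S$ is doubly stochastic, that is, if $\sum_\nu Q_{\mu\nu}=1$ for all $\mu$. Then $Q$ is a Markov chain on the macro states, reversible with respect to $(d_\nu/N)_\nu$. Let $q_1=1,q_2,\dots,q_K$ be its eigenvalues, and put
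\[
\tau:=\max_{k\ge2}\frac1{1-|q_k|},\qquad
\ww(t):=\sum_{n\ge0}p_n(t)Q^n,\qquad p_n(t):=\Big(\frac{(n+1)J_{n+1}(2t)}{t}\Big)^2 .
\]
Here $J_n$ is the Bessel function, and $\sum_np_n(t)=1$. We measure $K\times K$ matrices by
\[
\|X\|_*:=\max_{\mu,\nu}\sqrt{d_\mu/d_\nu}\,|X_{\mu\nu}|,
\]
which is equivalent to the operator norm on the $\ell^2$ space of the reversible measure.

\subsubsection{Results for balanced variances}

\begin{thm}[Normal typicality]\label{thm:normal}
Let $H$ satisfy Assumption~\ref{ass} and be balanced. Then, uniformly in $T>0$,
\[
\|\cM-\weq\|_*\prec\frac\tau d,\qquad
\sup_{t_0\in\R}\frac1T\int_{t_0}^{t_0+T}\|w(t)-\weq\|_*^2\,\dd t\prec\frac\tau T+\frac\tau d .
\]
\end{thm}

\begin{thm}[Dynamical typicality]\label{thm:dyn}
Let $H$ satisfy Assumption~\ref{ass} and be balanced. Then, uniformly in $t\in\R$ and in deterministic unit vectors $\psi\in\cH_\mu$,
\[
\|w(t)-\ww(t)\|_*\prec\frac{1+|t|}d,\qquad
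\big|\|P_\nu\psi_t\|^2-\ww_{\mu\nu}(t)\big|\prec\frac{\sqrt{d_\nu}\,(1+|t|)^2}{d}.
\]
\end{thm}

\begin{thm}[All times before recurrence]\label{thm:all}
Let $H$ satisfy Assumption~\ref{ass} and be balanced and complex Hermitian, with $d\asymp N$, all $s_{\mu\nu}\asymp1/N$, and $\E h_{ab}^2=0$ for $a\ne b$. Suppose that $\sqrt Nh_{ab}$ has a density $\ee^{-U_{ab}}$ on $\C$ (on $\R$ if $a=b$) with $\|\nabla^2U_{ab}\|_\infty\lesssim1$. Then there are $c,C>0$ such that, for large $N$ and with probability at least $1-N^{-c}$,
\[
\|w(t)-\ww(t)\|_*\le C\bigg(N^{-c}+\sqrt{\frac{\log(2+|t|)}N}\bigg)\qquad\text{for all }t\in\R\text{ simultaneously}.
\]
\end{thm}

\subsubsection{Discussion}
In the two block model of \cite{EHV} we have $q_2=1-\lambda$ and $d\asymp\lambda N$. Since $w_{12}=1-w_{11}$, we obtain
\[
w_{12}(t)=\frac{d_2}N\Big(1-\sum_{n\ge0}p_n(t)(1-\lambda)^n\Big)+O_\prec\Big(\frac{1+|t|}{\lambda N}\Big),\qquad
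\cM_{12}=\frac{d_2}N+O_\prec\Big(\frac1{\lambda^2N}\Big).
\]
The leading term is the one found in \cite{EHV}. For fixed $\lambda$, the error for $\cM$ improves from $N^{-1/2}$ to $N^{-1}$ in both of their models. This power cannot be improved in Theorem~\ref{thm:normal}, since $\E\cM_{\mu\mu}=(d_\mu+1)/(N+1)$ for the GUE.

The range $t=\ee^{o(N)}$ in Theorem~\ref{thm:all} is optimal. Indeed, by Dirichlet's approximation theorem, for every $H$ and $k\in\mathbb N$ there is $t\in[N,Nk^N]$ with $\|\ee^{\ii tH}-1\|\le2\pi/k$. Theorem~\ref{thm:all} covers the two block model with smooth complex entries. We do not prove it for real or discrete entries, or when some block vanishes. In those cases we control the times $t\gtrsim d$ only through Theorem~\ref{thm:normal}: if $\tau\ll d$, the system is in equilibrium during most of \emph{every} time interval of length $T\gg\tau$.

\subsection{General variances}
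We now drop the balance condition.

\subsubsection{Results for general variances}

\begin{prop}[Balance is necessary]\label{prop:nec}
Let $H$ satisfy Assumption~\ref{ass}, and put $r_\mu=\sum_\nu Q_{\mu\nu}$ and $\bar r=\sum_\mu d_\mu r_\mu/N$. Then there is $c>0$ such that, with very high probability,
\[
\cM_{\mu\mu}\ge\frac{d_\mu}N\Big(1+c\big(r_\mu-\bar r+O_\prec(1/d)\big)^2\Big).
\]
\end{prop}

Let $\rho_\mu$ be the semicircle density of variance $Q_{\mu\mu}$. For each energy $E$, define a Markov generator $L(E)$ by the golden rule rates
\[
L_{\mu\nu}(E):=2\pi Q_{\mu\nu}\rho_\nu(E)\quad(\mu\ne\nu),\qquad
-L_{\mu\mu}(E):=\Gamma_\mu(E):=\sum_{\nu\ne\mu}L_{\mu\nu}(E).
\]

\begin{thm}[Approach to equilibrium at weak coupling]\label{thm:pauli}
Let $H$ satisfy Assumption~\ref{ass} with all $Q_{\mu\mu}\asymp1$. Suppose that
\begin{equation}\label{weak}
0<\gamma:=\max_{\mu\ne\nu}Q_{\mu\nu}\lesssim N^{-\delta},\qquad\max_{\mu\ne\nu}s_{\mu\nu}\lesssim N^{-\delta}\gamma^2 .
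\end{equation}
Then, uniformly in $t\ge0$ and in deterministic unit vectors $\psi\in\cH_\mu$,
\[
\|P_\nu\psi_t\|^2=\int\big(\ee^{tL(E)}\big)_{\mu\nu}\,\rho_\mu(E)\,\dd E+O_\prec\big(N^{-\delta/12}\ee^{C\gamma t}\big).
\]
The same formula holds for $w_{\mu\nu}(t)$.
\end{thm}

\subsubsection{Discussion}
In both models of \cite{EHV} we have $\gamma\asymp\lambda$ and $\max_{\mu\ne\nu}s_{\mu\nu}/\gamma^2\asymp1/d_1$. So \eqref{weak} asks only that $\lambda\lesssim N^{-\delta}$ and $d_1\gtrsim N^\delta$. Since Theorem~\ref{thm:dyn} handles larger $\lambda$, this is essentially the whole range in which the models exist.

In these models $Q_{\mu,\mu+1}\sim\lambda$ and $Q_{\mu+1,\mu}=O(\lambda^2)$. For $\mu\le\nu<K$ put $k=\nu-\mu$, $T=\lambda t$ and $v=\sqrt{4-E^2}$. The limiting transition probability is
\[
\int_{-2}^2\ee^{-vT}\frac{(vT)^k}{k!}\,\rsc(E)\,\dd E\sim\frac{(k+1)(k+2)}{2\pi T^3}\qquad(T\to\infty).
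\]
The cases $k=0,1$ explain the coefficients $1$, $3$ and $1+3$ in \cite{EHV}. Moreover, $w_{\mu\mu}$ is the Fourier transform of a positive measure, so $\cM_{\mu\mu}$ is bounded by the Fej\'er means of $w_{\mu\mu}$. Hence $\cM_{\mu\mu}\to0$ for $\mu<K$. For $K=2$ this gives $\cM-\weq\to0$ in the whole range.

The cubic law depends on the tuning. For $K=2$ and $d_1/d_2\to0$, Theorem~\ref{thm:pauli} gives
\[
w_{11}(t)\approx\int\ee^{-2\pi\gamma t\rho_2(E)}\rho_1(E)\,\dd E .
\]
This decays exponentially if $Q_{11}<Q_{22}$, decays like $(\gamma t)^{-3}$ if $Q_{11}=Q_{22}$, and has a positive limit if $Q_{11}>Q_{22}$.

\section{Balanced variances: Proof of Theorems \ref{thm:normal} and \ref{thm:dyn}}\label{sec:bal}

\subsection{Two general lemmas}
In this subsection $V$ is any matrix as in Assumption~\ref{ass}, and $u\in[0,1]$. A \emph{neighbor} of $\sqrt uV$ at $(a,b)$ is obtained by multiplying the entries $(a,b)$ and $(b,a)$ by one number in $[0,1]$.

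For a function $f$ of a Hermitian matrix, let $\partial_{ab}^kf$ be its $k$-th derivative in the real and imaginary parts of that entry. Put $\delta_{ab}^k=S_{ab}^{k/2}\sup|\partial_{ab}^kf|$, with the supremum over the neighbors at $(a,b)$, and define the seminorms
\[
\mathsf q=\Big(\sum_{a,b}(\delta^1_{ab}+\delta^2_{ab})^2\Big)^{1/2},\qquad
\mathsf j=\max_{a,b}(\delta^1_{ab}+\delta^2_{ab}),\qquad
\mathsf r=\sum_{a,b}\delta^3_{ab}.
\]
Let $\cL f=\frac12\E_{V'}\partial_x^2f(\sqrt uV+xV')|_{x=0}$, where $V'$ is an independent copy of $V$. The first lemma replaces It\^o's formula and a stopping time argument. Both lemmas are proved in Appendix~\ref{app}.

\begin{lemma}[Propagation of bounds]\label{lem:flow}
Let $f_u$, $u\in[u_0,1]$, be vector valued functions, possibly depending on randomness independent of $V$. Assume that $f_u$, $\partial_uf_u$ and the first three derivatives of $f_u$ are bounded by $N^C$. Put $X_u=f_u(\sqrt uV)$. Let $1\le\Lambda(u)\le N^C$ be deterministic with $\int_{u_0}^1\Lambda\lesssim\log N$. Fix $c>0$, and let $\Omega_u$ be the event that $|f_u|\le N^c$ at some neighbor. Suppose that $|X_{u_0}|\prec1$ and that, on $\Omega_u$,
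\[
\re\langle X_u,(\partial_u+\cL)f_u\rangle\le C|X_u|^2+O_\prec(\Lambda)|X_u|,\qquad
\mathsf q^2+\mathsf r\prec\Lambda,\qquad\mathsf j\prec1 .
\]
Then $|X_u|\prec1$ for all $u\in[u_0,1]$.
\end{lemma}

Since $\mathsf j\prec1$, we may assume $|X_u|\le2N^c$ when checking the first condition.

Put $s=\max s_{\mu\nu}$ and
\[
\cS[Y]=\sum_{\mu,\nu}s_{\mu\nu}\tr(P_\nu Y)P_\mu,\qquad
\|Y\|_S^2=\sum_{\mu,\nu}s_{\mu\nu}\|P_\nu Y\|_2^2\le Ks\|Y\|_2^2 .
\]
Let $G_i=(\sqrt uV-Z_i)^{-1}$, $i=1,2$, where the matrices $Z_i$, like $A$ and $B$ below, do not depend on $V$. Set
\[
Y'=G_1BG_2,\quad Y''=G_2AG_1,\quad Y_1=G_1BG_2AG_1,\quad Y_2=G_2AG_1BG_2,
\]
and
\begin{gather*}
\mathsf a_i=\|Y_i\|_S,\qquad\mathsf a_i^\infty=\sqrt s\,\|Y_i\|_{\max},\qquad\mathsf c=\|Y'\|_S\|Y''\|_S,\\
\mathsf b=\sqrt s\,\|Y''\|_{\max}\|Y'\|_S+\|\dg Y'\|_S\|\dg Y''\|_S .
\end{gather*}

\begin{lemma}[Derivatives of resolvent traces]\label{lem:der}
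Suppose that $\sqrt s\|G_i\|_{\max}\le N^{-c}$ and $\sum_bS_{ab}|(G_i)_{bb}|^2\prec\beta$ for all $a$ and $i$, where $\beta\ge1$. Then $f=\tr(AG_1BG_2)$ satisfies
\[
\cL f=\sum_i\tr(\cS[G_i]Y_i)+\tr(\cS[Y']Y'')+\mathcal R,
\]
and, up to a factor $\beta$,
\[
\mathsf q\prec\sum_i\mathsf a_i+\mathsf b,\qquad
\mathsf j\prec\sum_i\mathsf a_i^\infty+\mathsf b,\qquad
\mathsf r+|\mathcal R|\prec\sum_i\|G_i\|_S(\mathsf a_i+\mathsf b)+\mathsf c .
\]
The same holds for $f=\tr(AG_1)$, with $Y_1=G_1AG_1$ and $Y_2=Y'=Y''=0$. If $f$ is integrated over $(Z_1,Z_2)$ against a scalar weight, then $Y_1$ may be integrated over $Z_2$, and $Y_2$ over $Z_1$, before the norms in $\mathsf a_i$ and $\mathsf a_i^\infty$ are taken.
\end{lemma}

\subsection{Local laws}
For the rest of this section, $V=H$ is balanced, so $s\le1/d$. On the span of the $P_\mu$, the map $\cS$ acts as $Q$ and is a self-adjoint contraction for $\|\cdot\|_2$. Choose a real orthonormal eigenbasis $B_1=N^{-1/2}\mathbf 1,B_2,\dots,B_K$ of this span. Then $\|B_k\|\le d^{-1/2}$ and $\cS[Y]=\sum_kq_k\tr(B_kY)B_k$.

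The change of basis from $(P_\mu/\sqrt{d_\mu})$ to $(B_k)$ turns the matrix $\sqrt{d_\mu/d_\nu}\,w_{\mu\nu}(t)$ into
\[
C_{kl}(t):=\tr\big(B_k\ee^{\ii tH}B_l\ee^{-\ii tH}\big).
\]
In the same way $\weq$ becomes $\delta_{k1}\delta_{l1}$, and $\ww(t)$ becomes $\delta_{kl}\sum_np_n(t)q_k^n$. Note that $C_{kl}=\delta_{kl}$ if $k=1$ or $l=1$.

For $z\notin\R$ and $u\in[0,1]$, write $m=m(z)$, $\varrho=|\im m|$, and
\[
z(u)=z+(1-u)m,\quad G=(\sqrt uH-z(u))^{-1},\quad\eta=|\im z(u)|,\quad\ell=\eta/\varrho=|m|^{-2}-u .
\]
The dependence of $G,\eta,\ell$ on $u$ is suppressed, and an index $i$ refers to a spectral parameter $z_i$. We have $G=m$ at $u=0$, and $\partial_uG=-mG^2$. So passing from $\cL$ to $\partial_u+\cL$ in Lemma~\ref{lem:der} replaces $\cS[G_i]$ by $D_i:=\cS[G_i]-m_i$.

Fix a small $\epsilon>0$, put $\zeta=\epsilon/100$, and let
\[
\DD=\{z:\ d\,|\im z|\,\varrho\ge N^\epsilon\}.
\]
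The point $z'=z(u)/\sqrt u$ satisfies $m(z')=\sqrt u\,m$, and $G=u^{-1/2}(H-z')^{-1}$. Thus a statement at $(u,z)$ is equivalent to one at $(1,z')$. We have $|\im z'|\ge|\im z|$. The domain $\DD$ is invariant under $z\mapsto z'$, under conjugation, and under increasing $|\im z|$. On $\DD$,
\begin{equation}\label{basic}
\frac1{d\eta^2}\le\frac{N^{-\epsilon}}\ell,\qquad\eta\le\ell,\qquad\partial_u\log\eta=-\frac1\ell,\qquad\int_0^1\frac{\dd u}\ell\lesssim\log N .
\end{equation}
We also use $\re m'=\re\frac{m^2}{1-m^2}\ge-\frac12$ and, for $x,E\in\R$ and $y>0$,
\begin{equation}\label{dyadic}
\frac1{|x-E-\ii y|}\lesssim1+\sum_{k\ge0:\,2^ky\le1}\im\frac1{x-E-\ii2^ky}.
\end{equation}

\begin{lemma}[One resolvent]\label{lem:one}
Let $\cE=\sum_k\tr(B_k(G-m))B_k$, so that $D=\cS[\cE]$. For $z\in\DD$, $u\in[0,1]$ and deterministic unit vectors $\psi$,
\[
\|\cE\|_2\prec\frac1{\sqrt d\,\eta},\qquad|\langle\psi,\im G\,\psi\rangle|\prec\varrho,\qquad\langle\psi,|G|\psi\rangle\prec|m| .
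\]
\end{lemma}

By the Ward identity $|G|^2=|\im G|/\eta$, the lemma gives, for deterministic Hermitian $A$ with $\|A\|_2=1$,
\begin{equation}\label{cons}
\begin{gathered}
\|GA\|_2+\|G\|_S\prec\ell^{-1/2},\qquad\||G|^{1/2}A\|_2+\|G\|_{\max}\prec1,\\
\|D\|\prec\frac1{d\eta},\qquad\|DG\|_2+\|GD\|_2\prec\frac{1}{\eta\sqrt{d\ell}} .
\end{gathered}
\end{equation}

\begin{proof}
If $|\im z|\ge1$ or $|z|\ge2C_0$, the last two bounds follow from $\|H\|\le C_0$. Suppose they hold for $|\im z|\ge N^{-j\zeta}$. Multiplying the imaginary part by $N^\zeta$ changes $|x-z|^{-1}$ and $\im(x-z)^{-1}$ by at most a factor $N^\zeta$. Hence they hold up to a factor $N^{2\zeta}$ for $|\im z|\ge N^{-(j+1)\zeta}$. For such $z$ we can use Lemma~\ref{lem:der} and the first line of \eqref{cons}, losing at most $N^{10\zeta}$ in total. Take $\Lambda=1+1/\ell$.

First let $X=N^{-10\zeta}\sqrt d\,\eta\,\cE$. For $Y_1=GB_kG$ we have, up to that loss,
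\[
\mathsf a_1\prec(\eta\sqrt{d\ell})^{-1},\qquad\mathsf a_1^\infty\prec(\sqrt d\,\ell)^{-1}.
\]
This gives the required bounds on $\mathsf q,\mathsf j,\mathsf r$ and $\mathcal R$. The Ward identity gives $\|P_\mu G\|_2^2\le d_\mu(\varrho+\|\cE\|)/\eta$. Since $\|D\|_2\le\|\cE\|_2$,
\[
|\tr(\cE^*GDG)|\le\|\cE^*G\|_2\|DG\|_2\le\Big(\frac1\ell+\frac{\|\cE\|}\eta\Big)\|\cE\|_2^2 .
\]
The term $1/\ell$ is cancelled exactly by the derivative of the prefactor $\eta$. What remains in $\re\langle X,(\partial_u+\cL)f\rangle$ is at most $N^{10\zeta}|X|^3/(d\eta^2)$. This is at most $|X|/\ell$ when $|X|\le2N^{\epsilon/4}$. Lemma~\ref{lem:flow} gives $|X|\prec1$.

Next let $X=\langle\psi,(G-m)\psi\rangle/\varrho$ and $|z|\le2C_0$. Then $\varrho\gtrsim|\im z|$, so $d\varrho^2\gtrsim N^\epsilon$. Up to the loss, $Y_1=G\psi\psi^*G$ satisfies $\|Y_1\|_1\prec1/\ell$ and $\|Y_1\|_{\max}\prec1$. Therefore
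\[
\frac{|\tr DY_1|}\varrho\prec\frac{N^{20\zeta}}{d\eta\varrho\,\ell},\qquad
\frac{\mathsf q}{\varrho}\prec\frac{N^{10\zeta}}{\sqrt{d\eta\varrho\,\ell}},\qquad
\frac{\mathsf r+|\mathcal R|}\varrho\prec\frac{N^{10\zeta}}{\sqrt{d\eta\varrho}\,\ell},\qquad
\frac{\mathsf j}\varrho\prec\frac{N^{10\zeta}}{\sqrt d\,\varrho},
\]
where the seminorms are those of $\langle\psi,G\psi\rangle$. Lemma~\ref{lem:flow} gives $|X|\prec1$. This is the second bound at the new scale, with no loss, and \eqref{dyadic} gives the third.

After finitely many steps the last two bounds hold on all of $\DD$. Repeating the first argument without the factor $N^{-10\zeta}$ proves the first bound.
\end{proof}

For Hermitian $A$, put $\cN(A)=\||G_1|^{1/2}A|G_2|^{1/2}\|_2$. Since $|G_i|_{aa}\prec1$, the Schwarz inequality gives
\begin{equation}\label{Nbounds}
\|Y'\|_{\max}\prec\cN(B),\qquad\|\dg Y'\|_2\prec\frac{\cN(B)}{\sqrt{\eta_i}}\quad(i=1,2),\qquad\|Y'\|_2\le\frac{\cN(B)}{\sqrt{\eta_1\eta_2}},
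\end{equation}
and likewise for $Y''$. Consequently
\begin{equation}\label{bc}
\mathsf b\prec\frac{\cN(A)\cN(B)}{d\sqrt{\eta_1\eta_2}},\qquad\mathsf c\lesssim\frac{\|Y'\|_2\|Y''\|_2}d .
\end{equation}

\begin{lemma}[Two resolvents]\label{lem:two}
Let $z_1,z_2\in\DD$ and $\mm=m_1m_2$. Put $\Phi_{kl}=\tr(B_kG_1B_lG_2)$ and $\Phi^0_{kl}=\delta_{kl}\,\mm/(1-u\mm q_k)$. Then $\|\Phi-\Phi^0\|\prec1/(d\eta_1\eta_2)$ for $u\in[0,1]$.
\end{lemma}

\begin{proof}
Let $X=d\eta_1\eta_2(\Phi-\Phi^0)$, which vanishes at $u=0$, and let $\Lambda=1+1/\ell_1+1/\ell_2$. With $q=\dg(q_k)$, the term $\tr(\cS[Y']Y'')$ equals $(\Phi q\Phi)_{kl}$, while $\partial_u\Phi^0=\Phi^0q\Phi^0$. Moreover
\[
|\mm|^{-1}-u=\sqrt{(\ell_1+u)(\ell_2+u)}-u\ge\sqrt{\ell_1\ell_2},
\]
so $2\|\Phi^0\|\le1/\ell_1+1/\ell_2$. The terms linear in $X$ are therefore dominated by the derivative of the prefactor $\eta_1\eta_2$. By \eqref{basic}, the quadratic term contributes $|X|^3/(d\eta_1\eta_2)\le\Lambda|X|$ when $|X|\le2N^{\epsilon/4}$.

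For the other terms we use \eqref{cons}, $\|G_i\|\le1/\eta_i$ and $\|B_l\|\le d^{-1/2}$. For example,
\[
|\tr D_1Y_1|\le\|D_1G_1\|_2\|B_lG_2\|\|B_kG_1\|_2,\qquad\|Y_1\|_2\le\|G_1B_lG_2\|\|B_kG_1\|_2,
\]
and $\cN(B_k)^2\prec\min_i\eta_i^{-1}$. In units of $1/(d\eta_1\eta_2)$ we get
\[
|\tr D_iY_i|\prec\ell_i^{-1},\qquad\mathsf a_i\prec\ell_i^{-1/2},\qquad\mathsf a_i^\infty+\mathsf b\prec1,\qquad\mathsf c\prec(\ell_1\ell_2)^{-1/2}.
\]
Lemmas~\ref{lem:flow} and~\ref{lem:der} conclude the proof.
\end{proof}

We pass from resolvents to functions of $H$ as follows. Let $f$ be supported in a bounded interval $I$, with $|f^{(k)}|\le C_k\theta^{-k}$ for all $k\ge0$ and some $\theta\in[1/N,1]$. Put $\eta_*=N^{-\epsilon}\theta$ and $\mathcal C=I\pm\ii\eta_*$. Then there is a function $c$ with $|c|\lesssim1$ such that
\begin{equation}\label{HS}
f(x)=\int_{\mathcal C}\frac{c(z)}{x-z}\,|\dd z|+O(N^{-10})\qquad(x\in\R).
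\end{equation}
This is the Cauchy--Pompeiu formula on the strip $|y|\le\eta_*$ for the extension $\sum_{k\le n}(\ii y)^kf^{(k)}(E)/k!$. The $\bar\partial$ derivative of this extension is $O(N^{-n\epsilon}/\theta)$, and $n$ is arbitrary.

\begin{lemma}[Mass near the edges]\label{lem:edge}
For $\kappa\in[0,1]$ we have $\tr\big(B_k^2\,\mathbf 1(|H|\ge2-\kappa)\big)\prec\kappa^{3/2}+1/d$.
\end{lemma}

\begin{proof}
Since $\epsilon$ is arbitrary, we may assume $\kappa^{3/2}\ge N^{3\epsilon}/d$. Take a smooth cutoff $0\le\varphi\le1$ that equals $1$ for $|x|\le2-2\kappa$ and vanishes for $|x|\ge2-\kappa$. Split it dyadically into $O(\log N)$ pieces. Each piece is smooth on a scale $\theta\gtrsim\kappa$ and is supported at distance $\asymp\theta$ from $\pm2$. There $\varrho\gtrsim\sqrt\theta$, so $\mathcal C\subset\DD$.

By \eqref{HS} and Lemma~\ref{lem:one}, each piece contributes an error $O_\prec(\theta/(d\eta_*))$. Thus $\tr B_k^2\varphi(H)=\int\varphi\rsc+O_\prec(N^\epsilon/d)$. Subtract this from $\tr B_k^2=1$.
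\end{proof}

\subsection{Proof of Theorem \ref{thm:normal}}
We may assume $\tau\le N^{-4\epsilon}d$. Let $h=N^{-4\zeta}/\tau$ and
\[
\DD'=\{z\in\DD:\ |\im z|+h\varrho\ge(d\tau)^{-1/2}\}.
\]
This domain has the same invariances as $\DD$; for increasing $|\im z|$ this follows from $\re m'\ge-\frac12$. In this subsection, the inequalities defining domains are understood up to arbitrary fixed constant factors.

\begin{lemma}[Traceless observables]\label{lem:traceless}
For $k\ge2$, $z_1,z_2\in\DD'$ and $u=1$ we have $\cN(B_k)^2\prec\tau$.
\end{lemma}

We first deduce the theorem. Let $\phi_i$ be orthonormal eigenvectors of $H$ with eigenvalues $e_i$, and define the probability measure
\[
\sigma_k=\sum_{i,j}|\langle\phi_i,B_k\phi_j\rangle|^2\,\delta_{e_i-e_j}.
\]
We claim that, for $k\ge2$ and simultaneously for all intervals $J$,
\begin{equation}\label{sigma}
\sigma_k(J)\prec\tau|J|+\tau/d .
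\end{equation}
Let $\kappa^{3/2}=N^{3\epsilon}\tau/d$. By Lemma~\ref{lem:edge}, the pairs with an eigenvalue outside $[-2+\kappa,2-\kappa]$ contribute $O_\prec(N^{3\epsilon}\tau/d)$. Divide this interval into cells with centers $E_i$ and lengths $y_i\asymp N^\epsilon/(d\sqrt{2-|E_i|})$. The points $E_i+\ii y_i$ lie in $\DD'$, because $\varrho\gtrsim\sqrt{2-|E_i|}\ge\sqrt\kappa$ there.

By Lemma~\ref{lem:traceless}, the cells $i$ and $j$ together carry mass $O_\prec(\tau y_iy_j)$. For fixed $i$, the cells with $y_j\le y_i$ that can contribute to $\sigma_k(J)$ have total length $O(|J|+y_i)$. Since $\sum_iy_i\le4$ and $\sum_iy_i^2\lesssim N^\epsilon/d$, and $\epsilon$ is arbitrary, \eqref{sigma} follows.

For $k,l\ge2$, the function $C_{kl}$ is the Fourier transform of a complex measure dominated by $\sigma=\frac12(\sigma_k+\sigma_l)$. Its infinite time average is at most $\sigma(\{0\})\prec\tau/d$ in modulus. For the second claim, majorize the indicator of $[t_0,t_0+T]$ by a function of integral $O(T)$ with Fourier support in $[-1/T,1/T]$. This gives, for every $t_0$,
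\[
\frac1T\int_{t_0}^{t_0+T}|C_{kl}(t)|^2\,\dd t\lesssim(\sigma\otimes\sigma)\big(|\omega-\omega'|\le1/T\big)\prec\frac\tau T+\frac\tau d .
\]
This proves Theorem~\ref{thm:normal}. \qed

\subsubsection{Proof of Lemma \ref{lem:traceless}}
The claim is trivial if both $|\im z_i|\gtrsim1$. Suppose it holds for $|\im z_i|\gtrsim N^{-j\zeta}$, and consider $|\im z_i|\gtrsim N^{-(j+1)\zeta}$. We work on $u\in[1-h,1]$ with $\Lambda=1/h+1/\ell_1+1/\ell_2$. As in Lemma~\ref{lem:one}, the induction hypothesis gives
\[
\cN^2:=\cN(B_k)^2\prec N^{2\zeta}\tau .
\]
At $u=1-h$ we have $\eta_i^2\gtrsim1/(d\tau)$, by the definition of $\DD'$.

\emph{Step 1.} Take $z_1=z_2$ and $X=\tau^{-1/2}\tr B_kG$. Since $\tr B_k=0$, Lemma~\ref{lem:one} gives $|X_{1-h}|\prec1$. For $Y_1=GB_kG$, the bounds \eqref{basic}, \eqref{cons} and \eqref{Nbounds} give
\[
|\tr DY_1|\le\|DG\|_2\,\cN\prec\frac{\sqrt\tau}\ell,\qquad
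\mathsf a_1\lesssim\frac{\cN}{\sqrt d\,\eta}\prec\sqrt{\frac\tau\ell},\qquad
\mathsf a_1^\infty\prec\frac\cN{\sqrt d}\prec\sqrt\tau .
\]
Hence $|\tr B_kG|\prec\sqrt\tau$ by Lemma~\ref{lem:flow}.

\emph{Step 2.} At $u=1$, apply Step 1 to $\tr B_kG_1G_2$. If $|z_1-z_2|\ge\eta_1/4$, use the resolvent identity. Otherwise use Cauchy's formula on the circle of radius $\eta_1/2$ around $z_1$, which stays in the domain by Harnack's inequality. This gives $|\tr B_kG_1G_2|\prec\sqrt\tau/\eta_1$, and by scaling the same holds for all $u\in[1-h,1]$. Therefore
\[
|\Phi_{1k}|^2=|\Phi_{k1}|^2\prec\frac\tau{N\eta_1^2}\le\frac\tau{\ell_1}.
\]

\emph{Step 3.} Let $X=\Phi_{kk}/\tau$. Since $|\Phi^0_{kk}|\le\tau$, Lemma~\ref{lem:two} gives $|X_{1-h}|\prec1$. For $l\ge2$ we have $|\Phi_{kl}|,|\Phi_{lk}|\le\cN(B_k)\cN(B_l)$. With Step 2,
\[
|(\Phi q\Phi)_{kk}|\prec N^{4\zeta}\tau^2+\tau/\ell_1\le\tau\Lambda .
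\]
Furthermore $\|Y_i\|_1\le\cN^2/\eta_i$ and $\|Y_i\|_{\max}\prec\cN^2$. Together with \eqref{basic} and \eqref{cons}--\eqref{bc}, this gives
\[
|\tr D_iY_i|+\mathsf c\prec\tau\Lambda,\qquad\mathsf a_i\prec\tau\ell_i^{-1/2},\qquad\mathsf a_i^\infty+\mathsf b\prec\tau .
\]
So $|\Phi_{kk}|\prec\tau$ by Lemma~\ref{lem:flow}. Applying this to $z_i$ and $\bar z_i$ bounds $\tr(B_k\im G_1B_k\im G_2)$. Then \eqref{dyadic} and \eqref{cons} give $\cN^2\prec\tau$ at the new scale. Finitely many steps cover $\DD'$. \qed

\subsection{Proof of Theorem \ref{thm:dyn}}
Integrating the bound of Lemma~\ref{lem:two} would give the error $t^2/d$. The next lemma saves one power of $t$.

\begin{lemma}[Integrated law]\label{lem:int}
Let $\mathcal C=I\pm\ii\eta_*\subset\DD$, where $I$ is a bounded interval and $\eta_*\le1$. Put $\mathcal I=1+\int_{\mathcal C}\varrho^{-1}|\dd z|$. Let $|c_1|,|c_2|\lesssim1$, and let $A$ be deterministic and Hermitian with $\|A\|_2=1$. Then, at $u=1$,
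\[
\iint_{\mathcal C^2}c_1(z_1)c_2(z_2)\Big[\tr(AG_1B_lG_2)-\frac{\mm\tr AB_l}{1-\mm q_l}\Big]|\dd z_1||\dd z_2|\prec\frac{\mathcal I}{d\eta_*}.
\]
\end{lemma}

Let $U_n$ be the orthonormal polynomials of $\rsc$, so that $U_n(2\cos\alpha)=\sin((n+1)\alpha)/\sin\alpha$. We use the classical formulas
\[
\int\frac{U_n(x)\rsc(x)}{x-z}\,\dd x=(-1)^nm^{n+1},\qquad
\Big|\int\ee^{\ii tx}U_n(x)\rsc(x)\,\dd x\Big|^2=p_n(t),
\]
\[
\sum_{n\ge0}q^nU_n(2\cos\alpha)U_n(2\cos\alpha')=\frac{1-q^2}{|1-q\ee^{\ii(\alpha+\alpha')}|^2\,|1-q\ee^{\ii(\alpha-\alpha')}|^2}\ge0 .
\]
Thus $\nu_q=\sum_nq^nU_n(x)U_n(y)\rsc(x)\rsc(y)\,\dd x\,\dd y$ is a probability measure with semicircle marginals; for $q=\pm1$ take the weak limit. Its double Stieltjes transform is $\mm/(1-\mm q)$. For $f$ as in \eqref{HS} with $\mathcal C\subset\DD$, Lemma~\ref{lem:int} therefore gives
\begin{equation}\label{ff}
\tr\big(Af(H)B_l\bar f(H)\big)=\tr(AB_l)\int f(x)\bar f(y)\,\dd\nu_{q_l}+O_\prec\Big(\frac{N^\epsilon\mathcal I}{d\theta}\Big).
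\end{equation}
We take $\theta=1/(1+|t|)$ and $f(x)=\ee^{\ii tx}\varphi(x)$, with a smooth cutoff $0\le\varphi\le1$.

For the first claim let $A=B_k$. We may assume $d\theta\ge N^{4\epsilon}$. Put $\kappa=0$ if $\theta\ge d^{-1/2}$, and $\kappa=(d\theta)^{-2/3}\gg\theta$ otherwise. Let $\varphi=1$ for $|x|\le2-\kappa$, and $\varphi=0$ for $|x|\ge2-\kappa+\theta$. On $\mathcal C$ we have $\varrho\gtrsim N^{-\epsilon}(|2-|E||+\theta)^{1/2}$ in the first case, and $\varrho\gtrsim(2-|E|)^{1/2}\gtrsim\sqrt\kappa$ in the second. In both cases $\mathcal C\subset\DD$ and $\mathcal I\lesssim N^\epsilon$.

To remove the cutoff on the left of \eqref{ff}, use Lemma~\ref{lem:edge} and
\[
|\tr(B_kg(H)B_l\tilde g(H))|\le\|\tilde g\|_\infty\big(\tr B_k^2|g|(H)\big)^{1/2}\big(\tr B_l^2|g|(H)\big)^{1/2}.
\]
On the right, use the marginals of $\nu_q$. Both errors are $O_\prec(\kappa^{3/2}+1/d)$. Hence
\[
C_{kl}(t)=\delta_{kl}\sum_np_n(t)q_l^n+O_\prec\big(N^{2\epsilon}/(d\theta)\big).
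\]

For the second claim let $A=\psi\psi^*$, and let $\varphi=1$ on $[-C_0,C_0]$. We may assume $d\theta^2\ge N^{4\epsilon}$. Since $\varrho\gtrsim\eta_*$, we have $\mathcal C\subset\DD$ and $\mathcal I\lesssim N^\epsilon/\theta$. Expand $P_\nu/\sqrt{d_\nu}$ in the $B_l$ and apply \eqref{ff}. As $\epsilon$ is arbitrary, Theorem~\ref{thm:dyn} follows. \qed

\subsubsection{Proof of Lemma \ref{lem:int}}
Let $B=B_l$, $b=(1-u\mm q_l)/(1-\mm q_l)$ and $F_u=b\tr(AG_1BG_2)$. The bracket in the lemma is $F_1-F_0$. We apply Lemma~\ref{lem:flow} to
\[
X=\frac{d\eta_*}{\mathcal I}\iint c_1c_2\,(F_u-F_0),\qquad\Lambda=1+\frac1{\mathcal I}\int_{\mathcal C}\frac{|\dd z|}{\varrho\ell}.
\]
Since $|\mm|^{-1}-1\gtrsim\eta_*/\varrho_i$, we have $|b|\lesssim\min(\eta_1,\eta_2)/\eta_*$. Since $\partial_E\re z(u)\ge\frac12$, we have $\|\int_{\mathcal C}|G|\,|\dd z|\|\lesssim\log N$. With \eqref{cons} this gives, for fixed $z_1$,
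\begin{equation}\label{intN}
\int\cN(A)^2\,|\dd z_2|\prec1,\qquad\int\||G_2|^{1/2}AG_1\|_2^2\,|\dd z_2|\prec\frac1{\ell_1}.
\end{equation}
The same holds with any $B_j$ in place of $A$, and with the indices exchanged.

The derivative of $b$ and the term $b\tr(\cS[Y']Y'')$ add up to $b\sum_jq_j(\Phi-\Phi^0)_{jl}\tr(B_jY'')$. We have $|\tr B_jY''|\le\cN(A)\cN(B_j)$. By Lemma~\ref{lem:two} and \eqref{intN}, the integral of this sum over $z_2$ is $O_\prec(1/(d\eta_*\varrho_1\ell_1))$.

Next we integrate $Y_1$ over $z_2$ before taking norms. The result is
\[
\widetilde Y_1=G_1B\,T\,AG_1,\qquad T=\int c_2\,b\,G_2\,|\dd z_2|,\qquad\|T\|\prec\eta_1/\eta_* .
\]
By \eqref{cons},
\[
|\tr D_1\widetilde Y_1|\prec\frac1{d\eta_*\ell_1},\qquad
\|\widetilde Y_1\|_S\prec\frac1{d\eta_*\sqrt{\ell_1}},\qquad
\sqrt s\,\|\widetilde Y_1\|_{\max}\prec\frac1{d\eta_*}.
\]
The term $Y_2$ is symmetric. Finally, \eqref{bc}, \eqref{intN} and $\eta_2|G_2|^2\le|G_2|$ give
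\[
\int|b|\,\mathsf b\,|\dd z_i|\prec\frac1{d\eta_*}\quad(i=1,2),\qquad\int|b|\,\mathsf c\,|\dd z_2|\prec\frac1{d\eta_*\ell_1}.
\]
Now integrate over the remaining variable, using $\|G_i\|_S\prec\ell_i^{-1/2}$ and $(\int\ell^{-1/2})^2\lesssim\int(\varrho\ell)^{-1}$. This verifies all hypotheses of Lemma~\ref{lem:flow}. \qed

\section{All times before recurrence: Proof of Theorem \ref{thm:all}}\label{sec:all}

We make no attempt to optimize exponents. Let $n=\lfloor N^{1/100}\rfloor$. The functions $C_{kl}$ and $\sum_jp_jq_k^j$ are $O(1)$-Lipschitz in $t$ when $\|H\|\le C_0$, so it suffices to consider $t\in N^{-1}\mathbb Z$. Theorem~\ref{thm:dyn} and a union bound cover $|t|\le N/\sqrt n$.

Since all $Q_{\mu\nu}\asymp1$, we have $\tau\lesssim1$, and so $\sum_jp_j(t)|q_k|^j\lesssim t^{-2}$ for $k\ge2$. It remains to bound $C_{kl}(t)$ for $k,l\ge2$ and $|t|\ge N/\sqrt n$.

Let $e_1<\dots<e_N$ be the eigenvalues, let $\gamma_j$ be the $j/N$-quantile of $\rsc$, and put $\hat\jmath=\min(j,N+1-j)$. Call $H$ \emph{rigid} if $|e_j-\gamma_j|\le\sqrt n\,N^{-2/3}\hat\jmath^{-1/3}$ for all $j$. Both $H$ and the GUE are generalized Wigner matrices, so they are rigid with very high probability \cite[Theorem~7.6]{EKYY}.

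Split $\{1,\dots,N\}$ into intervals $J$ with $n\le|J|\le2n$. Let $\Pi_J$ project onto the eigenvectors with index in $J$, and call $\mathcal F=(\Pi_J)_J$ the \emph{frame} of $H$. Let $\PP_0$ be the law of the GUE. Write $\ee^{-\mathcal W}$ for the density of the law $\PP$ of $H$ with respect to $\PP_0$, and put $Y=N^{-1}\nabla\mathcal W(H)$. Three lemmas are needed, and they are proved below.

\begin{lemma}[Gradient along a frame]\label{lem:grad}
With probability $1-O(N^{-1/100})$, the matrix $H$ is rigid and
\begin{equation}\label{good}
\sum_J\|\Pi_JY\Pi_J\|_2^2\le N^{0.92},\qquad\sum_J\|\Pi_JB_k\Pi_J\|_2^2\le\frac1n\quad(k\ge2).
\end{equation}
\end{lemma}

Call a frame \emph{good} if it is the frame of some rigid matrix satisfying \eqref{good}.

\begin{lemma}[Change of measure]\label{lem:change}
For good frames and events $\mathcal A\subset\{H\text{ is rigid}\}$, we have $\PP(\mathcal A\,|\,\mathcal F)\le\ee^{CN^{0.97}}\PP_0(\mathcal A\,|\,\mathcal F)$.
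\end{lemma}

\begin{lemma}[Large deviations for the GUE]\label{lem:ld}
For good frames, $k,l\ge2$, $|t|\ge N/\sqrt n$ and $x\ge N^{-1/250}$,
\[
\PP_0\big(H\text{ is rigid and }|C_{kl}(t)|\ge Cx\,\big|\,\mathcal F\big)\le\ee^{-Nx^2}.
\]
\end{lemma}

Take $x^2=N^{-1/125}+2\log(2+|t|)/N$ and sum over $t\in N^{-1}\mathbb Z$. Given a good frame, the probability that $H$ is rigid and some $|C_{kl}(t)|$ exceeds $Cx$ is at most $CN\exp(CN^{0.97}-N^{0.992})$. Together with Lemma~\ref{lem:grad}, this proves Theorem~\ref{thm:all}. \qed

\subsection{Proof of Lemma \ref{lem:grad}}
Let $\eta=N^{-1/10}$. For rigid $H$, eigenvalues with indices in the same $J$ differ by less than $\eta$. The second bound in \eqref{good} thus follows from \eqref{sigma}. Also, with $G=(H-E-\ii\eta)^{-1}$,
\[
\sum_J\|\Pi_JY\Pi_J\|_2^2\lesssim\eta\int_{-3}^3\tr(Y\im G\,Y\im G)\,\dd E .
\]
By Markov's inequality it suffices to show $|\E\tr(YG_1YG_2)|\le N^{1+\xi}$ for $G_i\in\{G,G^*\}$ and every $\xi>0$.

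Up to a constant, $\mathcal W=\sum_{a\le b}U_{ab}(\sqrt Nh_{ab})-\frac N2\tr H^2$. So $Y_{ab}$ is an $O(1)$-Lipschitz function of $h_{ab}$. Integration by parts gives
\[
\E Y_{ab}=0,\qquad\E Y_{ab}h_{ce}=T_{ab}\,\delta_{ae}\delta_{bc},\qquad T_{ab}:=N^{-1}-S_{ab}.
\]
In particular all moments of $\sqrt NY_{ab}$ are bounded. Because $H$ is balanced, the rows of $T$ sum to zero.

Replace the pairs $(h_{ab},Y_{ab})$ one at a time by Gaussian pairs with the same covariance. The third derivatives of $\tr(YG_1YG_2)$ in one pair are $O((1+\|Y\|)^2\eta^{-5})$. Hence the expectation changes in total by $O(N^{1/2+\xi}\eta^{-5})=O(N^{1+\xi})$.

In the Gaussian case, integrate both factors $Y$ by parts. Contracting them with each other gives $O_\prec(N)$, since $\|G\|_{\max}\prec1$. Contracting both with resolvents gives six terms, in which $G$ stands for either $G_i$. Four have the form $\tr(\mathcal TG\mathcal T'G)$, where $\mathcal T$ and $\mathcal T'$ are diagonal with entries $\sum_bT_{ab}G_{bb}$. These entries are $O_\prec(1/(N\eta))$, by Lemma~\ref{lem:one} and the vanishing row sums. The other two have the form $\sum T_{ab}T_{ce}G_{be}G_{ea}G_{ac}G_{cb}$ and are $O(N^{-2}\|G\|_2^4)=O(\eta^{-4})$. So all terms are $O_\prec(N)$. \qed

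\subsection{Proof of Lemma \ref{lem:change}}
Let $H$ be rigid and satisfy \eqref{good}, and let $H+\Delta$ be rigid with the same frame. Then $\Delta=\sum_J\Pi_J\Delta\Pi_J$. By rigidity, $\|\Pi_J\Delta\Pi_J\|\lesssim nN^{-2/3}\hat\jmath^{-1/3}$ for $j\in J$. Summing the squares gives $\|\Delta\|_2\lesssim n/\sqrt N$. The Hessian of $\mathcal W$ is $O(N)$, so
\[
|\mathcal W(H+\Delta)-\mathcal W(H)|\le N|\tr Y\Delta|+CN\|\Delta\|_2^2\lesssim N^{1.46}\frac n{\sqrt N}+n^2\lesssim N^{0.97}.
\]
Thus $\ee^{-\mathcal W}$ varies by at most a factor $\ee^{CN^{0.97}}$ over the rigid matrices with a given good frame. Under $\PP_0$ the eigenvalues are independent of the frame, so $\PP_0(H\text{ is rigid}\,|\,\mathcal F)\ge\frac12$. The claim follows from $\PP(\mathcal A|\mathcal F)=\E_0[\mathbf 1_{\mathcal A}\ee^{-\mathcal W}|\mathcal F]/\E_0[\ee^{-\mathcal W}|\mathcal F]$. \qed

\subsection{Proof of Lemma \ref{lem:ld}}
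Given the frame and the eigenvalues, the eigenbases of the ranges of the $\Pi_J$ are independent and Haar distributed. As a function of these unitaries, $C_{kl}(t)$ is $O(N^{-1/2})$-Lipschitz in the Hilbert--Schmidt metric. On a product of unitary groups of dimensions at least $n$, a $1$-Lipschitz function deviates from its mean by $y$ with probability at most $C\ee^{-cny^2}$ \cite{MM}. So a deviation by $x$ has probability at most $C\ee^{-cnNx^2}$.

The Haar average of $\Pi_J\ee^{\ii tH}$ is $|J|^{-1}\sum_{j\in J}\ee^{\ii te_j}\,\Pi_J$. We use this for the terms of $C_{kl}(t)$ with two different groups, and \eqref{good} for the terms with equal groups. Since $\|\Pi_JB_k\|_2^2\le|J|/d$, the mean of $C_{kl}(t)$ is at most
\[
\frac{\mathcal Z}d+\frac1n,\qquad\mathcal Z:=\sum_J\Big|\sum_{j\in J}\ee^{\ii te_j}\Big| .
\]

It remains to bound $\mathcal Z$. Let $I_J=(\gamma_{\min J-1},\gamma_{\max J}]$, with $\gamma_0=-2$. By rigidity, only $O(N/\sqrt n)$ eigenvalues lie outside the interval of their own group. Hence
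\[
\mathcal Z\le2\max_f\sum_jf(e_j)+\frac{CN}{\sqrt n},\qquad f(E)=\sum_J\mathbf 1_{I_J}(E)\re(\varsigma_J\ee^{\ii tE}),
\]
where the maximum is over at most $4^{N/n}$ choices of $\varsigma_J\in\{\pm1,\pm\ii\}$.

The one-point density $\rho_N$ of the GUE satisfies $|\rho_N-\rsc|\le C/(N(4-E^2))$ for $|E|\le2-CN^{-2/3}$ \cite{GT}. Therefore $\|\rho_N-\rsc\|_{L^1}\lesssim N^{-1}\log N$. Integrating by parts on each $I_J$ gives
\[
\Big|\int f\rho_N\Big|\lesssim\frac N{n|t|}+\frac{\log N}N\lesssim\frac1{\sqrt n}.
\]
Let $\chi_0,\dots,\chi_{N-1}$ be the rescaled Hermite functions. For $g>0$, Heine's identity and the arithmetic-geometric mean inequality give
\[
\E_0\prod_jg(e_j)=\det\Big(\int g\chi_i\chi_j\Big)_{i,j}\le\Big(\int g\rho_N\Big)^N .
\]
So Hoeffding's bound applies as for independent points:
\[
\PP_0\Big(\sum_jf(e_j)\ge N\int f\rho_N+2Nx\Big)\le\ee^{-2Nx^2}.
\]
Since $Nx^2\gg N/n$, a union bound over $f$ completes the proof. \qed

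\section{General variances: Proof of Proposition \ref{prop:nec} and Theorem \ref{thm:pauli}}\label{sec:weak}

\subsection{Proof of Proposition \ref{prop:nec}}
We use Mazur's argument with the conserved quantity $H^2$. Let $A=P_\mu-d_\mu/N$ and $\bar A=\sum_e\Pi_eA\Pi_e$. Then
\[
d_\mu\Big(\cM_{\mu\mu}-\frac{d_\mu}N\Big)=\|\bar A\|_2^2\ge\frac{(\tr\bar AH^2)^2}{\tr H^4}\ge\frac{(\tr AH^2)^2}{C_0^4N}
\]
with very high probability. The trace $\tr AH^2$ is a sum of independent terms, and $\sum_{a,b}S_{ab}^2=\tr Q^2\lesssim1$. So it equals $d_\mu(r_\mu-\bar r)+O_\prec(1)$. \qed

\subsection{Proof of Theorem \ref{thm:pauli}}
Write $H=H_0+V$, where $H_0$ consists of the diagonal blocks. From now on $S$, $\cS$ and $s$ refer to $V$, so $\sqrt s/\gamma\lesssim N^{-\delta/2}$. Note that \eqref{weak} forces $\gamma\ge1/N$. We enlarge $C_0$ so that $[-C_0,C_0]$ contains the supports of the $\rho_\nu$ and, with very high probability, the spectrum of $H_0$.

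Let $m_\nu$ be the Stieltjes transform of $\rho_\nu$. It is bounded and $\frac12$-H\"older on each closed half plane. The averaged and isotropic local semicircle laws for Wigner matrices \cite{EKYY,BEKYY} state that, for bounded $z$ with $|\im z|\ge d_\nu^{-1+\xi}$ and unit vectors $\psi\in\cH_\nu$,
\begin{equation}\label{wigner}
\big|\tr P_\nu(H_0-z)^{-1}-d_\nu m_\nu\big|\prec\frac1{|\im z|},\qquad
\big|\langle\psi,(H_0-z)^{-1}\psi\rangle-m_\nu\big|\prec\frac1{\sqrt{d_\nu|\im z|}} .
\end{equation}
The first bound extends to all $\im z\ne0$, by \eqref{dyadic} and the monotonicity of $y/|x-\ii y|$ in $y$.

Let $F(t)=\|P_\nu\psi_t\|^2$, and let $F^0(t)$ be the integral in the theorem. Put $\eta=C_1\gamma$ with a large constant $C_1$, and $\omega_*=N^{\delta/6}\gamma$.

\begin{lemma}[Laplace transform]\label{lem:laplace}
For $p=2\eta-\ii\omega$ with $|\omega|\le\omega_*$, we have $\int_0^\infty\ee^{-pt}(F-F^0)\,\dd t\prec N^{-\delta/4}/\gamma$.
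\end{lemma}

\begin{lemma}[Short times]\label{lem:short}
For $h\ge0$, we have $\|\ee^{-\ii hH}-\ee^{-\ii hH_0}\|\prec\sqrt{\gamma h}$.
\end{lemma}

Let $g(t)=\ee^{-2\eta t}(F-F^0)(t)$ for $t\ge0$, and $g(t)=0$ for $t<0$. We have $F(0)=F^0(0)$ and $\|L(E)\|\lesssim\gamma$, and $H_0$ commutes with $P_\nu$. So Lemma~\ref{lem:short} gives $|g(t+h)-g(t)|\prec\sqrt{\gamma|h|}$.

Convolve $g$ with $\omega_*k(\omega_*\,\cdot)$, where $k$ is a Schwartz function of integral one with Fourier support in $[-1,1]$. This changes $g$ by $O_\prec(\sqrt{\gamma/\omega_*})$. By Lemma~\ref{lem:laplace} the convolution is $O_\prec(N^{-\delta/4}\omega_*/\gamma)$. Both bounds equal $N^{-\delta/12}$, which proves the claim for $\psi$. Averaging over a basis of $\cH_\mu$ gives the claim for $w_{\mu\nu}$. \qed

\subsubsection{Proof of Lemma \ref{lem:laplace}}
Let $z_1=E-\ii\eta$ and $z_2=E+\omega+\ii\eta$, so that $z_2-z_1=\ii p$. By Plancherel's theorem,
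\begin{equation}\label{planch}
\int_0^\infty\ee^{-pt}F(t)\,\dd t=\frac1{2\pi}\int\langle\psi,(H-z_1)^{-1}P_\nu(H-z_2)^{-1}\psi\rangle\,\dd E .
\end{equation}
The energies $|E|\ge2C_0$ contribute $O(1)$, here and below, which is negligible. Put
\[
A_\kappa=\sum_{\alpha\ne\kappa}s_{\kappa\alpha}P_\alpha,\qquad
\Sigma_\kappa(z)=\sum_{\alpha\ne\kappa}Q_{\kappa\alpha}m_\alpha(z),\qquad
\Sigma=\sum_\kappa\Sigma_\kappa P_\kappa,
\]
and
\[
G_i=\big(H_0+\sqrt uV-z_i-(1-u)\Sigma(z_i)\big)^{-1},\qquad D_i=\cS[G_i]-\Sigma(z_i).
\]
Then $\|G_i\|\le1/\eta$, and both $G_iG_i^*$ and $G_i^*G_i$ are at most $|\im G_i|/\eta$. As before, adding $\partial_u$ to $\cL$ replaces $\cS[G_i]$ by $D_i$. We apply Lemma~\ref{lem:flow} three times, with $\Lambda=1$ and $c=\delta/4$.

\emph{Step 1.} Let $X$ consist of the $K$ block values of $N^{\delta/4}D_i/\gamma$. At $u=0$, \eqref{wigner} gives $\|D_i\|\prec\gamma^{3/2}+s/\gamma$, so $|X_0|\prec1$. On $\Omega_u$ we have $\|D_i\|\le\gamma$ at some neighbor, and hence there
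\begin{equation}\label{AG}
\|A_\kappa^{1/2}G_i\|_2+\|G_iA_\kappa^{1/2}\|_2\lesssim1 .
\end{equation}
Passing to a neighbor multiplies $G_i$, on either side, by $1+O_\prec(\sqrt s/\eta)$. So \eqref{AG} also holds at $\sqrt uV$. Thus $\|G_i\|_S\lesssim1$, Lemma~\ref{lem:der} applies with $\beta=1$, and $\|G_iA_\kappa G_i\|_1\lesssim1$. The main term is $O(\|D_i\|)$, and all other terms are $O_\prec(\sqrt s)$. We conclude that $\|D_i\|\prec N^{-\delta/4}\gamma$. In particular \eqref{AG} holds with very high probability.

\emph{Step 2.} Let $B=P_\nu$, and let $A$ be any matrix with $\|Y''\|_1=\|G_2AG_1\|_1\lesssim1$. Then $\|Y_i\|_1+\|Y'\|_S\lesssim1/\gamma$. So $\mathsf a_i,\mathsf a_i^\infty,\mathsf b,\mathsf c$ are all $O(\sqrt s/\gamma)$, and
\begin{equation}\label{riccati}
(\partial_u+\cL)\tr(AG_1P_\nu G_2)=\sum_\kappa\tr(AG_1P_\kappa G_2)R_{\kappa\nu}+O_\prec(N^{-\delta/4}),
\end{equation}
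where $R_{\kappa\nu}=\tr(A_\kappa G_1P_\nu G_2)$. By \eqref{AG} we may take $A=A_\kappa$, and $\|R\|\lesssim1$.

At $u=0$ we use the resolvent identity in block $\nu$, together with \eqref{wigner} and
\[
m_\nu(z_2)-m_\nu(z_1)=2\pi\ii\rho_\nu(E)+O(\sqrt{\omega_*}).
\]
This gives $R=R^0+O_\prec(\sqrt{\omega_*}+s/\gamma^2)$, where
\[
R^0=(L+\Gamma)(p+\Gamma)^{-1},\qquad L=L(E),\quad\Gamma=\dg(\Gamma_\kappa(E)).
\]
For large $C_1$ we have $\|R^0\|\le\frac12$. The solution $R^u=R^0(1-uR^0)^{-1}$ of $\partial_uR^u=(R^u)^2$ is then bounded. Lemma~\ref{lem:flow} with $X=N^{\delta/4}(R-R^u)$ gives $\|R-R^u\|\prec N^{-\delta/4}$.

\emph{Step 3.} Let $\mathfrak n=\prod_i\|(H_0-z_i)^{-1}\psi\|$ and $A=\psi\psi^*/\mathfrak n$. Let $x(u)$ be the row vector with entries $\tr(AG_1P_\nu G_2)$. Then $x(0)$ is bounded, and only its $\mu$-th entry is nonzero. Put
\[
X=N^{\delta/4}\big(x(u)-x(0)(1-uR^0)^{-1}\big).
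\]
If $\omega=0$, then $\|Y''\|_1=\|G_2\psi\|^2/\mathfrak n=\sum_\nu x_\nu$. This is bounded on $\Omega_u$, as in Step 1. So \eqref{riccati} applies, and $|X|\prec1$. In particular $\|G_2\psi\|\lesssim\|(H_0-z_2)^{-1}\psi\|$ with very high probability, at every energy. This gives $\|Y''\|_1\lesssim1$ for general $\omega$, and therefore $|X|\prec1$ for general $\omega$.

\emph{Step 4.} Let $\sigma_\psi$ be the spectral measure of $H_0$ in the state $\psi$. Since $\int\mathfrak n\,\dd E\le\pi/\eta$, Step 3 shows that \eqref{planch} equals
\[
\int\sigma_\psi(\dd y)\,\frac1{2\pi}\int\frac{[(1-R^0(E))^{-1}]_{\mu\nu}\,\dd E}{(y-z_1-\Sigma_\mu(z_1))(y-z_2-\Sigma_\mu(z_2))}+O_\prec\Big(\frac{N^{-\delta/4}}\gamma\Big).
\]
Replace $R^0(E)$ by $R^0(y)$, and $\Sigma_\mu(z_{1,2})$ by $\Sigma_\mu(y\mp\ii0)$. By H\"older continuity, the region $|E-y|\le\sqrt\gamma$ gives an error $O(\gamma^{-3/4})$. The rest contributes $O(\gamma^{-1/2})$. By the residue theorem, the inner integral with its factor $1/2\pi$ is now
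\[
\big[(p+\Gamma)^{-1}(1-R^0)^{-1}\big]_{\mu\nu}=\big[(p-L(y))^{-1}\big]_{\mu\nu}.
\]
After multiplication by $\gamma$, this function of $y$ is bounded, $\frac12$-H\"older, and constant outside $[-C_0,C_0]$. Smooth it with the Poisson kernel of width $d_\mu^{-1/2}$ and use the second bound in \eqref{wigner}. This replaces $\sigma_\psi$ by $\rho_\mu$ at the cost $O_\prec(d_\mu^{-1/4}/\gamma)$. The result is the Laplace transform of $F^0$. \qed

\subsubsection{Proof of Lemma \ref{lem:short}}
We may assume $0<\gamma h\le N^{-\xi}$ for some $\xi>0$. Write both exponentials as Cauchy integrals over the rectangle with sides $|\im z|=1/h$ and $|\re z|=C_0+1+1/h$. Let $G_0=(H_0-z)^{-1}$. On the contour $\|G_0\|\le h$, and $\|\oint|G_0|\,|\dd z|\|\prec1$. By \eqref{dyadic} and \eqref{wigner}, $\tr P_\nu|G_0|\prec d_\nu+h$.

Given $H_0$, the matrix $\widetilde V=|G_0|^{1/2}V|G_0|^{1/2}$ is a sum of independent centered Hermitian matrices, each of norm $O_\prec(h\sqrt s)$. Since $G_0$ is block diagonal and the diagonal blocks of $V$ vanish,
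\[
\|\E_V\widetilde V^2\|=\big\||G_0|^{1/2}\cS[|G_0|]|G_0|^{1/2}\big\|\prec h(\gamma+sh)\lesssim\gamma h .
\]
After truncation, the matrix Bernstein inequality \cite{Tropp} bounds such a sum by the square root of its variance plus the size of one summand, up to logarithms. So $\|\widetilde V\|\prec\sqrt{\gamma h}$. The Born series gives
\[
(H-z)^{-1}-G_0=|G_0|^{1/2}\,T(z)\,|G_0|^{1/2},\qquad\|T(z)\|\prec\sqrt{\gamma h}.
\]
Integrating over the contour and using the Schwarz inequality proves the claim. \qed

\appendix
\section{Additional proofs}\label{app}

\subsection{Proof of Lemma \ref{lem:flow}}
Let $\chi$ be smooth and nondecreasing, with $\chi(y)=y$ for $y\le N^c$, $\chi$ constant for $y\ge2N^c$, and $|\chi^{(k)}(y)|\lesssim y^{1-k}$. Fix $p\ge2$ and a small $\xi>0$. Put $\Psi(X)=\chi(1+|X|^2)^p$ and $\Upsilon=\Psi^{1/2p}\ge1$. Then $\Upsilon$ is $O(1)$-Lipschitz, and $|\nabla^k\Psi|\le C_p\Upsilon^{2p-k}$ for $k\le3$. Outside $\Omega_u$, all derivatives of $\Psi\circ f_u$ vanish at every neighbor.

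Differentiating $\E\Psi(X_u)$ in $u$ produces the terms $(2\sqrt u)^{-1}\E\,v_{ab}\cdot\partial_{ab}(\Psi\circ f_u)$. Taylor expand each of them in the entry $v_{ab}$ around zero, use independence, and then restore the entry in the second derivative. Since $|v_{ab}|\prec\sqrt{S_{ab}}$, this gives
\[
\frac{\dd}{\dd u}\E\Psi(X_u)\le\E(\partial_u+\cL)(\Psi\circ f_u)+N^\xi\,\E\,\mathsf r(\Psi\circ f_u)+1 .
\]
The first integrand equals
\[
2p\chi^{p-1}\chi'\,\re\langle X_u,(\partial_u+\cL)f_u\rangle+O(\Upsilon^{2p-2}\mathsf q^2),
\]
and $\chi'\ge0$. Passing to a neighbor changes $X_u$ by $O_\prec(\mathsf j)$. So the chain rule gives, with very high probability on $\Omega_u$,
\[
\mathsf r(\Psi\circ f_u)\le C_p(\Upsilon+N^\xi)^{2p-1}(\mathsf r+\mathsf q^2+\mathsf j\mathsf q^2).
\]
The hypotheses and Young's inequality now yield
\begin{align*}
\frac{\dd}{\dd u}\E\Psi&\le C_p\E\Psi+C_pN^{2\xi}\Lambda\,\E(\Upsilon+N^\xi)^{2p-1}\\
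&\le C_p\Big(1+\frac\Lambda{\log N}\Big)\E\Psi+C_pN^{5p\xi}\Lambda .
\end{align*}
By Gronwall's inequality, $\E\Psi(X_u)\le C_pN^{6p\xi}$. For $8\xi<c$, Markov's inequality gives $\PP(|X_u|\ge N^{4\xi})\le C_pN^{-2p\xi}$. Since $p$ and $\xi$ are arbitrary, the lemma follows. \qed

\subsection{Proof of Lemma \ref{lem:der}}
Put $g_a=\max_i|(G_i)_{aa}|$ and
\begin{align*}
[Y]_{ab}&=\sqrt{S_{ab}}\,(|Y_{ab}|+|Y_{ba}|)+S_{ab}\,(g_b|Y_{aa}|+g_a|Y_{bb}|),\\
\pi_{ab}&=S_{ab}\,(|Y'_{aa}Y''_{bb}|+|Y'_{bb}Y''_{aa}|).
\end{align*}
Since $S$ is constant on blocks and $\sum_bS_{ab}g_b^2\prec\beta$,
\begin{equation}\label{brackets}
\sum_{a,b}[Y]_{ab}^2\prec\beta\|Y\|_S^2,\qquad[Y]_{ab}\lesssim\sqrt s\,\|Y\|_{\max},\qquad\sum_{a,b}\pi_{ab}^2\lesssim\|\dg Y'\|_S^2\|\dg Y''\|_S^2 .
\end{equation}

Let $a\ne b$. Add $x$ to the entry $(a,b)$ and $y$ to the entry $(b,a)$, where $x,y$ are independent complex variables with $|x|,|y|\le N^\xi\sqrt{S_{ab}}$. Each resolvent $G$ becomes $G-G\Theta G$, where $\Theta$ is supported on the coordinates $a,b$ and equals
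\[
\Theta=\frac1{\mathfrak d}\begin{pmatrix}-xyG_{bb}&x+xyG_{ab}\\y+xyG_{ba}&-xyG_{aa}\end{pmatrix},\qquad
\mathfrak d=(1+yG_{ab})(1+xG_{ba})-xyG_{aa}G_{bb}.
\]
We omit factors $N^{C\xi}$ from now on. Then $\mathfrak d=1+O([G]_{ab})$ and $[G]_{ab}\lesssim N^{-c}$. The change of $f$ is exactly
\begin{equation}\label{change}
-\tr\Theta_1Y_1-\tr\Theta_2Y_2+\tr(\Theta_1Y'\Theta_2Y'').
\end{equation}
Inserting the formula for $\Theta$ gives
\begin{align*}
-\tr\Theta_iY_i&=-x(Y_i)_{ba}-y(Y_i)_{ab}+xy\big((G_i)_{bb}(Y_i)_{aa}+(G_i)_{aa}(Y_i)_{bb}\big)+O\big([G_i]_{ab}[Y_i]_{ab}\big),\\
\tr(\Theta_1Y'\Theta_2Y'')&=xy\big(Y'_{aa}Y''_{bb}+Y'_{bb}Y''_{aa}\big)+O\Big([Y']_{ab}[Y'']_{ab}+\sum_i[G_i]_{ab}\,\pi_{ab}\Big).
\end{align*}
All terms are analytic in $(x,y)$. By Cauchy's estimate, the same bounds hold for their derivatives in the variables $x/\sqrt{S_{ab}}$ and $y/\sqrt{S_{ab}}$, and with very high probability this covers all neighbors.

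The explicit terms have no third derivative. With $y=\bar x$ and $\E|x|^2=S_{ab}$, they sum to the stated main terms of $\cL f$. So $\mathsf r+|\mathcal R|$ is bounded by the sum of the error terms over $a,b$. The whole of \eqref{change} gives
\[
\delta^1_{ab}+\delta^2_{ab}\prec[Y_1]_{ab}+[Y_2]_{ab}+[Y']_{ab}[Y'']_{ab}+\pi_{ab}.
\]
For $a=b$ we have $\Theta=x/(1+xG_{aa})$, and all terms of order at least two obey the error bounds above. The three estimates of the lemma now follow from \eqref{brackets} and the Schwarz inequality.

For $f=\tr AG_1$, only the first term of \eqref{change} is present. The last assertion holds because $\tr\Theta_1Y_1$ is linear in $Y_1$ and $\Theta_1$ does not depend on $Z_2$, and symmetrically for $Y_2$. In these terms $g_a$ can be formed from the single resolvent involved. \qed

\end{document}
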